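\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Rigidity of profiled expansive solutions]{A short proof of asymptotic rigidity for profiled expansive solutions of the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{abstract}
Wu recently showed that, for a homogeneous potential of degree $-p$ with $0<p<2$, every expansive $N$-body solution with an admissible profile is the sum of a convergent power-log series. We give a short, self-contained proof of this theorem, including all of its bounds on exponents and logarithms. One contraction in a Banach algebra of series produces a solution through a given late position, and the maximum principle shows that it is the given solution. Neither invariant manifolds nor normal forms are used. The same argument gives the analytic representation of hyperbolic solutions for all $p>0$.
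\end{abstract}

\maketitle

\section*{Declaration of AI use}
This paper was written by an AI system. Theorems~\ref{thm mixed} and~\ref{thm hyp} are due to Wu~\cite{Wu}; the contribution here is the proof. Ideas taken from earlier work are credited in Section~\ref{sec earlier}.

\section{Introduction}

Fix integers $d\ge1$ and $N\ge2$, masses $\lambda_1,\dots,\lambda_N>0$ and an exponent $p>0$. We consider the equations of motion
\begin{equation}\label{eq N}
\ddot x=\nabla U(x),\qquad U(x)=\frac1p\sum_{i<j}\frac{\lambda_i\lambda_j}{|x_i-x_j|^p}.
\end{equation}
Here $x$ takes values in the set $\Y$ of collision-free configurations in $\X=(\R^d)^N$, and the gradient is taken for the mass norm $|x|_\lambda^2=\sum_i\lambda_i|x_i|^2$.

A solution is \emph{expansive} if every mutual distance tends to infinity. Our subject is the expansive solutions that have a \emph{profile} $(v,a)\in\X\times\X$, in the sense that
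\begin{equation}\label{eq profile}
x(t)=vt+at^{\frac2{p+2}}+o\big(t^{\frac2{p+2}}\big)\quad\text{as } t\to+\infty.
\end{equation}
For the existence of profiles when $p=1$, see Marchal--Saari~\cite{MS} and Wang--Yu~\cite{WY}.

Grouping together the indices $i$ with the same $v_i$ gives a partition $M_v$ of $\{1,\dots,N\}$ into \emph{clusters}. The solution is called \emph{hyperbolic} if all clusters are singletons, \emph{parabolic} if there is a single cluster, and \emph{hyperbolic-parabolic} otherwise. For $I\in M_v$, let $U_I$ be the part of the sum in \eqref{eq N} with $i,j\in I$, and let $y_I$ be obtained from $y\in\X$ by replacing the components outside $I$ with zero.

\begin{defn}[Admissible pair \cite{Wu}]
The pair $(v,a)$ is \textbf{admissible} if, in every cluster $I\in M_v$, the points $a_i$ are distinct and satisfy:
\begin{enumerate}
\item \emph{Minimality:} $U_I(y)\ge U_I(a_I)$ whenever $|y_I|_\lambda=|a_I|_\lambda$;
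\item \emph{Normalization:} $\nabla U_I(a_I)=-\frac{2p}{(p+2)^2}a_I$.
\end{enumerate}
\end{defn}

\subsection{Asymptotic rigidity}

Our goal is the following result, which is \cite[Theorem~1]{Wu}.

\begin{thm}[Rigidity of profiled expansive solutions]\label{thm mixed}
Let $0<p<2$, let $(v,a)$ be admissible, and let $x\in C^2((T,+\infty);\Y)$ satisfy \eqref{eq N} and \eqref{eq profile}. Then, for some $K\in\N\cup\{\infty\}$, some real numbers $\alpha_1>\alpha_2>\cdots$ and some nonzero $\X$-valued polynomials $H_i$,
\begin{equation}\label{eq expansion}
x(t)=vt+at^{\frac2{p+2}}+\sum_{i=1}^K t^{\alpha_i}H_i(\log t),
\end{equation}
with absolute and uniform convergence on a half-line $[t_0,+\infty)$. The $\alpha_i$ lie in a discrete subset of $\R$ determined by $a$ and $M_v$. Furthermore:
\begin{enumerate}
\item $\alpha_i\le\max\{\frac p{p+2},1-p\}$ for every $i$;
\item $H_i$ is constant whenever $\alpha_i\ge1-p$ and $\alpha_i>\frac{2p-2}{p+2}$;
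\item if $|M_v|=1$, then $\alpha_i\le\frac p{p+2}$ for every $i$, and $H_i$ is constant whenever $\alpha_i>\frac{2p-2}{p+2}$.
\end{enumerate}
\end{thm}

With little extra work we also recover its hyperbolic companion \cite[Theorem~2]{Wu}.

\begin{thm}[Rigidity of hyperbolic solutions]\label{thm hyp}
Let $p>0$ and $v\in\Y$, and let $x\in C^2((T,+\infty);\Y)$ be a solution of \eqref{eq N} with $x(t)=vt+o(t)$. Then, for large $t$,
\[
x(t)=\begin{cases}vt+t\,\Phi(t^{-p},t^{-1}),&p^{-1}\notin\N,\\ vt+t\,\Phi(t^{-p},t^{-1}\log t),&p^{-1}\in\N,\end{cases}
\]
where $\Phi$ is an $\X$-valued function, analytic near $(0,0)$, with $\Phi(0,0)=0$.
\end{thm}

The parametrization of hyperbolic solutions and the variational theorems in \cite{Wu} are separate results, which we do not treat.

\subsection{Earlier work and the method of proof}\label{sec earlier}

For $p=1$, the hyperbolic expansion is due to Chazy~\cite{Chazy}, and Duignan--Moeckel--Montgomery--Yu~\cite{DMMY} rederived it by linearizing the flow at infinity. Also for $p=1$, Yang--Zhang~\cite{YZ} showed that parabolic solutions with a minimal limit shape lie on a strong stable manifold. For general $p$, solutions with prescribed finite expansions were constructed in \cite{Wu0}.

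The only previous proof of Theorem~\ref{thm mixed} known to us is that of \cite{Wu}. After an energy estimate, it passes to an autonomous first order system and applies an analytic invariant manifold theorem. It then shows that the orbit lies on the manifold, applies the analytic Poincar\'e--Dulac theorem, and integrates the normal form by induction on the dimension.

We replace everything after the energy estimate by one contraction and one use of the maximum principle, both applied directly to the second order equation. In the time $s=\log t$, we work with series $\sum_\mu e^{-\mu s}P_\mu(s)$ whose coefficients are polynomials of degree at most $\kappa\mu-1$, for a suitable $\kappa$. A product of two such series has degrees at most $\kappa\mu-2$, and inverting the linear part raises degrees by at most one. So the class is preserved whether or not there are resonances.

Several ingredients are borrowed. The rescaling, the potential $V$ and the final comparison of low order coefficients come from \cite{Wu}. Lemma~\ref{lem decay} shortens the energy argument of \cite[Lemma~3.1]{Wu} by differentiating the square root of the energy, a device that goes back to \L ojasiewicz; see \cite{HJ} for second order systems. Expanding decaying solutions in exponentials with polynomial coefficients is Lyapunov's first method~\cite{Lyapunov}. The combination of a linear degree bound, a weighted $\ell^1$ norm and a Neumann series appears in Gontsov--Goryuchkina~\cite{GG}, who prove convergence of a given formal Dulac series after a reduction that removes resonances. A Banach space version for $q$-difference equations is in \cite{GP}. Here no formal solution or preliminary reduction is needed, and no result from these papers is used.

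Section~\ref{sec pre} contains two lemmas on damped equations. In Section~\ref{sec exp} we expand the decaying solutions of a model equation and deduce both theorems.

\medskip\noindent\textbf{Notations.} We take $0\in\N$. A dot is a derivative in $t$; a prime or $\partial$ is a derivative in $s$. The letter $C$ stands for positive constants that may change from line to line.

\section{Preliminaries}\label{sec pre}

Both theorems will be reduced to the equation
\begin{equation}\label{eq model}
h''+\gamma h'=\nabla V(h)+e^{-\sigma s}G(h,e^{-\theta s})
\end{equation}
in Euclidean space $\R^n$. We assume that $\gamma,\sigma,\theta>0$, that $V$ and $G$ are analytic near the origins of $\R^n$ and $\R^n\times\R$, and that
\begin{equation}\label{eq V}
V\ge V(0)=0.
\end{equation}
The minimum of $V$ may be degenerate. Its sign alone forces exponential decay.

\begin{lem}\label{lem decay}
If $h$ solves \eqref{eq model} for large $s$ and $h(s)\to0$, then $h(s)=O(e^{-\delta s})$ for some $\delta>0$.
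\end{lem}

\begin{proof}
The last term $g$ of \eqref{eq model} is $O(e^{-\sigma s})$. For a constant $A\ge1$, put
\[
\E=\tfrac12|h'|^2-V(h)+Ae^{-2\sigma s},\qquad \rho=\big(|h'|^2+e^{-2\sigma s}\big)^{1/2}.
\]
Then $\E\le A\rho^2$ by \eqref{eq V}. Since $(g,h')\le\frac\gamma2|h'|^2+Ce^{-2\sigma s}$, a large choice of $A$ gives
\[
\E'=-\gamma|h'|^2+(g,h')-2\sigma Ae^{-2\sigma s}\le-\tfrac\gamma2\rho^2.
\]
Thus $\E$ is strictly decreasing. As $\E\ge-V(h)\to0$, it is positive. With $c=\gamma/(4\sqrt A)$ we obtain
\[
-(\sqrt\E)'\ge c\rho\ge c\max\big\{\sqrt{\E/A},\,|h'|\big\}.
\]
Hence $\sqrt\E$ decays exponentially, and $|h(s)|\le\int_s^\infty|h'|\le c^{-1}\sqrt{\E(s)}$.
\end{proof}

The next lemma will show that a small, exponentially decaying solution is determined by its initial position.

\begin{lem}\label{lem max}
Let $0<\delta<\gamma$ and $2\epsilon<\delta(\gamma-\delta)$. If $w\in C^2([0,\infty);\R^n)$ satisfies
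\[
w(0)=0,\qquad w=O(e^{-\delta s}),\qquad (w''+\gamma w',w)\ge-\epsilon|w|^2,
\]
then $w\equiv0$.
\end{lem}

\begin{proof}
The function $\phi=|w|^2$ satisfies $\phi''+\gamma\phi'\ge-2\epsilon\phi$, and $e^{\delta s}\phi$ vanishes at $0$ and at $+\infty$. If $w\not\equiv0$, then $e^{\delta s}\phi$ has a positive interior maximum. At that point $\phi'=-\delta\phi$ and $\phi''\le\delta^2\phi$. So $\phi''+\gamma\phi'\le-\delta(\gamma-\delta)\phi<-2\epsilon\phi$, a contradiction.
\end{proof}

\section{Convergent asymptotic expansions}\label{sec exp}

\subsection{The model equation}

By \eqref{eq V}, we have $\nabla V(0)=0$ and $M:=\nabla^2V(0)\ge0$. Choose orthonormal coordinates in which $M=\operatorname{diag}(m_1,\dots,m_n)$, and let $\nu_j\ge\gamma$ be the positive root of $\nu(\nu-\gamma)=m_j$. Equation \eqref{eq model} reads
\[
Lh=F(h,e^{-\theta s},e^{-\sigma s}),
\]
where
\begin{equation}\label{eq F}
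L=\partial^2+\gamma\partial-M,\qquad F(y,\xi,\eta)=\nabla V(y)-My+\eta\,G(y,\xi).
\end{equation}
Apart from $\eta\,G(0,0)$, every term in the Taylor series of $F$ has degree at least two.

Let $\Lambda$ be the set of all nonempty sums, with repetitions allowed, of the numbers $\theta,\sigma,\nu_1,\dots,\nu_n$. Every bounded interval contains only finitely many of its elements. Put $\mu_0=\min\Lambda$ and $\kappa=2/\mu_0$.

\medskip\noindent\textbf{Step 1: an algebra of series.}

For a real polynomial $P=\sum_kc_ks^k$, set $\|P\|=\sum_k|c_k|(2\kappa)^k$. This norm is submultiplicative. If $\deg P\le\kappa\mu$, then
\begin{equation}\label{eq poly}
\|P'\|\le\tfrac\mu2\|P\|,\qquad |P(s)|\le\|P\|e^{\mu s/2}\quad(s\ge0).
\end{equation}
Indeed, for $k\le\kappa\mu$ we have $k/(2\kappa)\le\mu/2$ and $(s/(2\kappa))^k\le e^{ks/(2\kappa)}\le e^{\mu s/2}$.

For $i=1,2$, let $\A_i$ be the Banach space of formal series
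\[
u=\sum_{\mu\in\Lambda}e^{-\mu s}P_\mu(s),\qquad \deg P_\mu\le\kappa\mu-i,\qquad \|u\|:=\sum_{\mu\in\Lambda}\|P_\mu\|<\infty.
\]
For vector-valued polynomials and series, we add the norms of the components. Multiplying term by term gives
\begin{equation}\label{eq algebra}
\A_1\cdot\A_1\subset\A_2\subset\A_1,\qquad \|u\tilde u\|\le\|u\|\,\|\tilde u\|.
\end{equation}
Also $e^{-\mu s}\in\A_2$ for every $\mu\in\Lambda$, because $\kappa\mu\ge2$. By \eqref{eq poly}, each $u\in\A_1$ converges absolutely and uniformly on $[0,\infty)$, and its sum satisfies
\begin{equation}\label{eq eval}
|u(s)|\le\|u\|e^{-\mu_0s/2}.
\end{equation}
In particular, evaluation at $s\ge0$ is continuous and multiplicative.

\medskip\noindent\textbf{Step 2: the linear equation.}

For $\mu>0$ and an $\R^n$-valued polynomial $P$, we have $L(e^{-\mu s}P)=e^{-\mu s}L_\mu P$, where $L_\mu$ acts on the $j$-th component as
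\begin{equation}\label{eq factor}
\big(\partial-(\mu-\nu_j)\big)\big(\partial-(\mu+\nu_j-\gamma)\big).
\end{equation}
If $c\ne0$, then $\partial-c$ is a degree-preserving bijection on polynomials. Since $\mu+\nu_j-\gamma\ge\mu>0$, the only factor that can fail to be one is the first, which equals $\partial$ when $\mu=\nu_j$. Hence, on polynomials:
\begin{enumerate}
\item[(L1)] $L_\mu$ is a degree-preserving bijection if $\mu\notin\{\nu_1,\dots,\nu_n\}$;
\item[(L2)] for every $\mu>0$, the kernel of $L_\mu$ contains only constants, and $L_\mu$ has a linear right inverse $R_\mu$ that raises degrees by at most one.
\end{enumerate}

\begin{lem}\label{lem linear}
There is a bounded linear map $R:\A_2^n\times\R^n\to\A_1^n$ with the following property. The sum of $u=R(f,b)$ is $C^2$ on $[0,\infty)$, $u(0)=b$, and $Lu=f$ holds both pointwise and coefficient by coefficient.
\end{lem}

\begin{proof}
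Write $f=\sum e^{-\mu s}Q_\mu$ and put $P_\mu=R_\mu Q_\mu$, so that $\deg P_\mu\le\kappa\mu-1$. We claim that
\begin{equation}\label{eq gain}
\|P_\mu\|\le C\mu^{-2}\|Q_\mu\|\qquad(\mu\in\Lambda).
\end{equation}
If $\mu\ge4\max_j\nu_j$, each factor in \eqref{eq factor} is $\partial-c$ with $c\ge3\mu/4$. On polynomials of degree at most $\kappa\mu$ we have $\|\partial\|\le\mu/2$ by \eqref{eq poly}, so the Neumann series gives $\|(\partial-c)^{-1}\|\le4/\mu$. Only finitely many $\mu\in\Lambda$ remain, and for each of them $Q_\mu$ ranges over a finite-dimensional space. This proves \eqref{eq gain}.

By \eqref{eq poly}, a differentiation multiplies the norm of the term with exponent $\mu$ by at most $3\mu/2$. So, by \eqref{eq gain}, the series $\tilde u=\sum e^{-\mu s}P_\mu\in\A_1^n$ can be differentiated twice term by term on $[0,\infty)$, and $L\tilde u=f$. To obtain $u$, add the homogeneous solution $(b_j-\tilde u_j(0))e^{-\nu_js}$ to the $j$-th component, for each $j$.
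\end{proof}

\noindent\textbf{Step 3: the nonlinear equation.}

\begin{prop}\label{prop model}
Suppose that $h$ solves \eqref{eq model} for large $s$ and $h(s)\to0$. Then there are $S\in\R$ and $u=\sum e^{-\mu s}P_\mu\in\A_1^n$ such that
\[
h(S+s)=u(s)\qquad(s\ge0).
\]
Moreover, with $\xi=e^{-\theta S}e^{-\theta s}$ and $\eta=e^{-\sigma S}e^{-\sigma s}$, we have
\begin{equation}\label{eq coeff}
L_\mu P_\mu=Q_\mu\quad(\mu\in\Lambda),\qquad\text{where}\quad F(u,\xi,\eta)=\sum_{\mu\in\Lambda}e^{-\mu s}Q_\mu.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem decay}, $h=O(e^{-\delta s})$, and we may take $0<\delta<\min\{\gamma,\mu_0/2\}$. Let $r\in(0,1)$ be small. Choose $S$ so large that $\|\xi\|,\|\eta\|\le r^2$ and $|h|\le r^2$ on $[S,\infty)$. The constants below do not depend on $r$ or $S$.

Let $\mathcal B$ be the closed ball of radius $r$ about $0$ in $\A_1^n$. For $u\in\mathcal B$, substitute $(u,\xi,\eta)$ into the Taylor series of $F$. The linear term $\eta\,G(0,0)$ lies in $\A_2^n$. By \eqref{eq algebra}, a monomial of degree $k\ge2$ lies in $\A_2$, has norm at most $r^k$, and is Lipschitz in $u$ with constant $kr^{k-1}$. Summing, we find that $F(u,\xi,\eta)\in\A_2^n$ and
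\[
\|F(u,\xi,\eta)\|\le Cr^2,\qquad \|F(u,\xi,\eta)-F(\tilde u,\xi,\eta)\|\le Cr\|u-\tilde u\|
\]
for $u,\tilde u\in\mathcal B$. Therefore, if $r$ is small,
\[
u\longmapsto R\big(F(u,\xi,\eta),\,h(S)\big)
\]
is a contraction of $\mathcal B$ into itself. Its fixed point $u$ satisfies \eqref{eq coeff} by Lemma~\ref{lem linear}. Since evaluation commutes with substitution into $F$, the sum of $u$ solves $Lu=F(u,\xi,\eta)$ on $[0,\infty)$ with $u(0)=h(S)$.

The function $h(S+\cdot)$ solves the same equation. By \eqref{eq eval}, both solutions are bounded by $r$, and their difference $w$ is $O(e^{-\delta s})$. We have $|D_yF|\le Cr$ when $|y|,|\xi|,|\eta|\le r$, so $|Lw|\le Cr|w|$. Consequently
\[
(w''+\gamma w',w)=(Mw,w)+(Lw,w)\ge-Cr|w|^2.
\]
As $w(0)=0$, Lemma~\ref{lem max} gives $w\equiv0$, provided $r$ was chosen with $2Cr<\delta(\gamma-\delta)$.
\end{proof}

\subsection{Rigidity of profiled expansive solutions}

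\begin{proof}[Proof of Theorem~\ref{thm mixed}]
We identify $(\X,|\cdot|_\lambda)$ with Euclidean $\R^{dN}$ and set
\[
q=\frac2{p+2},\qquad \theta=\frac p{p+2},\qquad \gamma=\frac{2-p}{p+2},\qquad \sigma=\frac{p(p+1)}{p+2}.
\]
These numbers are positive, and $\theta=1-q$, $\gamma=q-\theta$, $\sigma=p-\theta$.

\medskip\noindent\textbf{Step 1: reduction to the model equation.}

Let $U_0=\sum_{I\in M_v}U_I$ and $U_1=U-U_0$. Then $U_0$ is analytic near $a$, and $U_1$ is analytic near $v$. Write
\[
x(t)=vt+t^q\big(a+h(\log t)\big),
\]
so that $h\to0$ by \eqref{eq profile}. Translating a cluster does not change $U_0$. Together with homogeneity, this gives
\begin{align*}
t^{2-q}\,\ddot x&=h''+\gamma h'-q\theta(a+h),\\
t^{2-q}\,\nabla U(x)&=\nabla U_0(a+h)+t^{-\sigma}\nabla U_1\big(v+t^{-\theta}(a+h)\big).
\end{align*}
Thus $h$ solves \eqref{eq model} with
\[
V(y)=\sum_{I\in M_v}\big(W_I(a+y)-W_I(a)\big),\qquad G(y,\xi)=\nabla U_1\big(v+\xi(a+y)\big),
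\]
where $W_I(z)=U_I(z)+\frac{q\theta}2|z_I|_\lambda^2$.

To verify \eqref{eq V}, we show that $W_I(z)\ge W_I(a)$ for $z$ near $a$. For a singleton this is clear, since $U_I=0$ and $a_I=0$. Otherwise put $\tau=|z_I|_\lambda/|a_I|_\lambda$. Minimality and homogeneity give
\[
W_I(z)\ge W_I(\tau a)=\tau^{-p}U_I(a)+\tfrac{q\theta}2\tau^2|a_I|_\lambda^2.
\]
The right side is convex in $\tau>0$. The normalization says that $\nabla W_I(a)=0$, so $\tau=1$ is a critical point, hence a minimum.

\medskip\noindent\textbf{Step 2: the expansion.}

Apply Proposition~\ref{prop model} and put $t_0=e^S$. List the $\mu\in\Lambda$ with $P_\mu\ne0$ as $\mu_1<\mu_2<\cdots$. Then \eqref{eq expansion} holds for $t\ge t_0$ with
\[
\alpha_i=q-\mu_i,\qquad H_i=t_0^{\mu_i}P_{\mu_i}(\,\cdot-S).
\]
By \eqref{eq poly}, the $i$-th term is bounded by $t^q(t/t_0)^{-\mu_i/2}\|P_{\mu_i}\|$. This is at most $t_0^q\|P_{\mu_i}\|$ as soon as $\mu_i\ge2q$, so the convergence is absolute and uniform on $[t_0,+\infty)$. The discrete set $q-\Lambda$ is determined by $M=\nabla^2U_0(a)+q\theta\,\mathrm{Id}$, and hence by $a$ and $M_v$.

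\medskip\noindent\textbf{Step 3: the leading terms.}

We may assume that some $P_\mu$ is nonzero. Put $g_0=G(0,0)=\nabla U_1(v)$. By \eqref{eq F}, each Taylor term of $F$ other than $\eta g_0$ is divisible by some $y_iy_j$, by some $\eta y_i$, or by $\eta\xi$. It therefore contributes only exponents $\mu\ge2\mu_1$ or $\mu>\sigma$ to \eqref{eq coeff}. So, for $\mu<2\mu_1$,
\begin{equation}\label{eq low}
L_\mu P_\mu=0\quad\text{if }\mu<\sigma,\qquad L_\mu P_\mu=e^{-\sigma S}g_0\quad\text{if }\mu=\sigma.
\end{equation}
If $\mu_1<\sigma$, then \eqref{eq low} and (L1) show that $\mu_1$ is one of the $\nu_j$, so $\mu_1\ge\gamma$. Thus $\mu_1\ge\min\{\gamma,\sigma\}$ in all cases. This is assertion (1), because $q-\gamma=\frac p{p+2}$ and $q-\sigma=1-p$.

Since $q-2\gamma=\frac{2p-2}{p+2}$, assertion (2) says that $P_\mu$ is constant if $\mu\le\sigma$ and $\mu<2\gamma$. Such a $\mu$ is less than $2\min\{\gamma,\sigma\}\le2\mu_1$, so \eqref{eq low} applies. If $\mu<\sigma$, we conclude by (L2). Suppose that $\mu=\sigma$. Then $\sigma<2\gamma$, which means $p<1$. The $i$-th body component of $g_0$ is
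\[
-\sum_{j:\,v_j\ne v_i}\lambda_j\frac{v_i-v_j}{|v_i-v_j|^{p+2}},
\]
which depends only on the cluster of $i$. So $U_0$ is invariant under translation along $g_0$, and $Mg_0=q\theta g_0$. It follows that
\[
L_\sigma g_0=(\sigma^2-\gamma\sigma-q\theta)g_0=(\sigma-q)(\sigma+\theta)g_0=p(p-1)g_0.
\]
Hence $P_\sigma-\frac{e^{-\sigma S}}{p(p-1)}g_0$ lies in the kernel of $L_\sigma$, and $P_\sigma$ is constant by (L2).

Finally, if $|M_v|=1$, then $G=0$, so $L_\mu P_\mu=0$ for all $\mu<2\mu_1$. By (L1) we have $\mu_1\ge\gamma$, and by (L2) the polynomial $P_\mu$ is constant for $\mu<2\gamma$. This is assertion (3).
\end{proof}

\begin{rmk}
The proof also gives the bound $\deg H_i\le\kappa(q-\alpha_i)-1$. It uses the minimality of $a_I$ only among nearby configurations.
\end{rmk}

\subsection{Rigidity of hyperbolic solutions}

\begin{proof}[Proof of Theorem~\ref{thm hyp}]
Write $x(t)=t(v+h(\log t))$. Then $h\to0$ and
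\[
h''+h'=e^{-ps}\nabla U(v+h).
\]
This is \eqref{eq model} with $\gamma=1$, $\sigma=\theta=p$ and $V=0$. Every $\nu_j$ equals $1$, so $\Lambda$ is generated by $p$ and $1$, and $\kappa\ge2$. Apply Proposition~\ref{prop model}. Since $F=\eta\nabla U(v+y)$, the polynomial $Q_\mu$ in \eqref{eq coeff} is a linear combination of products of components of the $P_{\mu'}$. In each product, which may be empty, the indices $\mu'$ add up to $\mu-p$.

If $p^{-1}\notin\N$, then $1-p\notin\Lambda\cup\{0\}$. So $Q_1=0$, and $P_1$ is constant by (L2). Induction on $\mu$, using (L1), shows that every $P_\mu$ is constant. In this case put $Z=e^{-s}$.

If $p^{-1}\in\N$, then $\Lambda=\{p,2p,\dots\}$, and we claim that $\deg P_\mu\le\mu$. If this holds for smaller indices, then $\deg Q_\mu\le\mu-p$. For $\mu\ne1$ the claim follows from (L1). For $\mu=1$ the polynomial $Q_1$ is constant, so $\deg P_1\le1$ by (L2). In this case put $Z=se^{-s}$, and note that $s^ke^{-\mu s}=(e^{-ps})^{(\mu-k)/p}Z^k$, where $(\mu-k)/p\in\N$ for $k\le\mu$.

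In both cases, each monomial $s^ke^{-\mu s}$ occurring in $u$ can be written as a nonconstant monomial in $e^{-ps}$ and $Z$; fix one such expression for each. The coefficients are absolutely summable because $\|u\|<\infty$. Hence $u(s)=\Psi(e^{-ps},Z)$ for a power series $\Psi$ that converges on the unit bidisc and vanishes at the origin. Finally, $s=\log t-S$, so
\[
e^{-ps}=e^{pS}t^{-p},\qquad e^{-s}=e^St^{-1},\qquad se^{-s}=e^S\big(t^{-1}\log t-S\,(t^{-p})^{1/p}\big).
\]
In either case $(e^{-ps},Z)$ is a polynomial function, vanishing at the origin, of the two variables in the statement. Composing it with $\Psi$ gives $\Phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chazy} J.~Chazy, \emph{Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps cro\^it ind\'efiniment}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{39} (1922), 29--130.

\bibitem{DMMY} N.~Duignan, R.~Moeckel, R.~Montgomery and G.~Yu, \emph{Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 255--297.

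\bibitem{GP} N.~V. Gaianov and A.~V. Parusnikova, \emph{On convergence of formal Dulac series, satisfying an algebraic $q$-difference equation}, arXiv:2609.31322.

\bibitem{GG} R.~Gontsov and I.~Goryuchkina, \emph{On the convergence of formal Dulac series satisfying an algebraic ODE}, arXiv:1712.08044.

\bibitem{HJ} A.~Haraux and M.~A. Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations \textbf{144} (1998), 313--320.

\bibitem{Lyapunov} A.~M. Lyapunov, \emph{The general problem of the stability of motion}, Kharkov, 1892; English translation, Taylor \& Francis, London, 1992.

\bibitem{MS} C.~Marchal and D.~G. Saari, \emph{On the final evolution of the $n$-body problem}, J. Differential Equations \textbf{20} (1976), 150--186.

\bibitem{WY} Z.~Wang and G.~Yu, \emph{No infinite spin in the $n$-body problem in all dimensions}, arXiv:2609.33250.

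\bibitem{Wu0} Y.~Wu, \emph{Expansive solutions with prescribed asymptotics of the classical $N$-body problem}, arXiv:2606.11509.

\bibitem{Wu} Y.~Wu, \emph{Rigidity and existence of profiled expansive solutions of the $N$-body problem with homogeneous potentials}, arXiv:2611.11945.

\bibitem{YZ} P.~Yang and S.~Zhang, \emph{Strong stable manifolds and uniqueness of parabolic rays in the Newtonian $N$-body problem}, arXiv:2610.14972.

\end{thebibliography}

\end{document}
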